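\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator*{\LCM}{LCM}

\title[LCM of a Bivariate Quadratic Sequence: A Short Proof]{A Short Proof of Kimmel's Theorem on the Least Common Multiple of a Bivariate Quadratic Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $F\in\Z[x,y]$ of degree 2, let $\psi_F(N)$ be the logarithm of the least common multiple of the values of $F$ in $(0,N]$. Kimmel determined the order of magnitude of $\psi_F(N)$, which for generic $F$ is $N\log\log N/\sqrt{\log N}$. We give a short proof. In the generic case it quotes only Mertens' theorem, Brun's upper bound sieve, the Bombieri--Vinogradov theorem and the Hasse principle for conics. It needs no switching argument and no genus criteria, and the half dimensional sieve bound that it uses is proved by a one-page induction.
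\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{LCM of polynomial values}
One form of the prime number theorem is
\[
\log\LCM\{1,2,\dots,N\}\sim N .
\]
This suggests replacing $1,\dots,N$ by the first $N$ values of an integer polynomial. The logarithm of the LCM still grows linearly for a linear polynomial \cite{BKS} and for a product of linear polynomials \cite{HQT}. For an irreducible quadratic, Cilleruelo \cite{Cil} found the larger asymptotic $N\log N$.

Kimmel \cite{Kim} treated quadratic polynomials in two variables. Let
\[
F(x,y)=ax^2+bxy+cy^2+ex+fy+g\in\Z[x,y]
\]
have degree 2 and be unbounded above on $\Z^2$. We call the elements of $F(\Z^2)$ \emph{values}, and put
\[
\psi_F(N)=\log\LCM\{0<n\le N: n\text{ is a value}\},\qquad
\delta_F(N)=\frac{\#\{0<n\le N: n\text{ is a value}\}}{N}.
\]

\subsection{Main results}
The size of these functions is governed by
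\[
\Delta=b^2-4ac,\qquad D=af^2+ce^2-bef+\Delta g .
\]
We prove all of Kimmel's classification. The first two theorems cover the degenerate cases, and the third is the main result.

\begin{theorem}\label{thm1}
Suppose that $\partial F/\partial x$ and $\partial F/\partial y$ are linearly dependent. Put $\tau=1$ if $(a,c)\mid(e,f)$, and $\tau=2$ otherwise. Then $\delta_F(N)\sim\tau/\sqrt{(a,c)N}$.
\begin{enumerate}
\item If $F$ is irreducible over $\Q$, then $\psi_F(N)\sim\tau\sqrt N\log N/\bigl(2\sqrt{(a,c)}\bigr)$.
\item If $F$ is reducible over $\Q$, then $\psi_F(N)\sim c_F\sqrt N$ with an explicit $c_F>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The factor $\tau$ is missing from the arXiv version of \cite{Kim}. It is needed: the values of $2x^2+x$ are all the triangular numbers, and there are $\sim\sqrt{2N}$ of these up to $N$.
\end{remark}

\begin{theorem}\label{thm2}
Suppose that $\partial F/\partial x$ and $\partial F/\partial y$ are linearly independent.
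\begin{enumerate}
\item If $\Delta$ is a square, then $\delta_F(N)\asymp1$ and $\psi_F(N)\asymp N$.
\item If $\Delta$ is not a square and $D=0$, then $\delta_F(N)\asymp1/\sqrt{\log N}$ and $\psi_F(N)\asymp N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm3}
Suppose that $\Delta$ is not a square and $D\ne0$. Then
\[
\delta_F(N)\asymp\frac1{\sqrt{\log N}},\qquad
\psi_F(N)\asymp\frac{N\log\log N}{\sqrt{\log N}} .
\]
\end{theorem}

\subsection{Comparison with earlier work}
The only earlier proof of Theorem \ref{thm3} that we know is Kimmel's. It adapts Iwaniec's work on prime values of $F$ \cite{Iw72,Iw74}. That work has also been extended to primitive representations \cite{FHRSS}. Recently Jiang, Lau and L\"u \cite{JLL} gave an asymptotic formula for the number of primes $x^2+y^2+1$, by much deeper methods. We use no result from these papers.

We do keep two ideas. The first is Kimmel's reduction, given in Section \ref{sec-generic}, to counting values $kp$ with $k$ small and $p$ prime. The second is Iwaniec's plan for the lower bound: sift by the inert primes almost up to $\sqrt N$, and use the parity of the number of inert prime factors. The proof is simplified in four places.

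\begin{enumerate}
\item \emph{No switching.} After sifting up to $N^{1/2-\eta}$ one must discard the survivors with two large inert prime factors. In \cite{Kim}, as in \cite[Theorem 14.8]{FI} and \cite{BF}, these are factored and counted by switching the roles of the variables. This gives a loss of order $\eta^{3/2}$. But the main term has order $\eta^{1/2}$, so a loss of order $\eta$ is affordable, and a union bound over one prime gives that.

\item \emph{A direct proof of the lower bound sieve.} The main theorem of the $\beta$-sieve, which is quoted in \cite{Kim}, is replaced by Lemma \ref{lem-lower}. Its proof uses Buchstab's recursion and the classical functions of the half dimensional sieve \cite{Iw76}. We measure a prime $q$ by the Euler product up to $q$, rather than by $\log q$. The induction then produces no error terms beyond the usual remainders.

\item \emph{One lemma for all upper bounds.} We sift modulo $q^2$ by the condition that $q$ divides a number exactly once. This removes the sums over square factors in \cite{Kim}, along with their case analysis and four technical lemmas.

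\item \emph{No genus criteria.} The normal forms and representation criteria taken from Iwaniec in \cite{Kim} are replaced by Lemma \ref{lem-rep}. As there, a fixed square multiplier is used. We obtain it from rational points on a conic and Thue's pigeonhole argument.
\end{enumerate}

\subsection{Notations and Assumptions}
The letters $p,q$ are reserved for primes, and $q\,\|\,n$ means that $q\mid n$ and $q^2\nmid n$. Constants may depend on $F$, and $N$ is large. For $n\ne0$ put $\Theta(n)=\prod_{q\mid n}(1-1/q)^{-3}$. Then $\Theta(mn)\le\Theta(m)\Theta(n)$, $\Theta(n)\ll\log^3(2|n|)$, and
\begin{equation}\label{eq-theta}
\sum_{k\le K}\frac{\Theta(k)}k\le\prod_{q\le K}\Bigl(1+\frac{\Theta(q)}{q-1}\Bigr)\ll\log K\qquad(K\ge2).
\end{equation}

Suppose that $\Delta$ is not a square. A prime $q\nmid2\Delta$ is \emph{inert} if $\bigl(\frac\Delta q\bigr)=-1$. An integer $n$ is \emph{$z$-admissible} if there is no inert $q<z$ with $q\,\|\,n$. Mertens' theorem for progressions \cite[Corollary 4.12]{MV} gives
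\begin{equation}\label{eq-mertens}
\sum_{\substack{q<w\\ q\text{ inert}}}\frac1q=\frac12\log\log w+\text{const}+O\Bigl(\frac1{\log w}\Bigr)\qquad(w\ge2).
\end{equation}
A positive integer $m\equiv1\pmod{4\Delta}$ has Jacobi symbol $\bigl(\frac\Delta m\bigr)=1$, and hence an even number of inert prime factors, counted with multiplicity. Therefore
\begin{equation}\label{eq-parity}
\text{if such an $m$ has an inert prime factor, then it has one that is at most $\sqrt m$.}
\end{equation}

\section{Proof of the degenerate cases}
This section follows standard lines, and it is not used in the proof of Theorem \ref{thm3}.

\subsection{Dependent derivatives}
We repeat the arguments of \cite{BKS,Cil}, allowing the variable to be negative.

\begin{proof}[Proof of Theorem \ref{thm1}]
The polynomial $F$ is constant in a rational direction. So $F=P(ux+vy)$ with $(u,v)=1$ and $P(t)=a_0t^2+b_0t+g\in\Z[t]$, where $a_0=(a,c)$ and $|b_0|=(e,f)$. We have
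\begin{equation}\label{eq-diff}
P(t)-P(t')=(t-t')\bigl(a_0(t+t')+b_0\bigr).
\end{equation}
Put $T=\sqrt{N/a_0}$ and fix a large constant $t_0$. Let $t$ run over $t_0\le|t|\le T$, with $t>0$ if $\tau=1$. By \eqref{eq-diff} the numbers $P(t)$ are distinct, and with $O(1)$ exceptions they are the values in $(0,N]$. This gives $\delta_F(N)$. The exceptions change $\psi_F(N)$ by $O(\log N)$.

Let $P$ be irreducible. By \eqref{eq-diff} there is a constant $C$ such that a prime $p>CT$ divides at most one $P(t)$. These primes therefore contribute equally to the LCM and to $\prod_tP(t)$. The primes $p\le CT$ contribute $O(\pi(CT)\log N)=O(T)$ to $\psi_F(N)$. The number $\nu(p^j)$ of roots of $P$ modulo $p^j$ is bounded, so their contribution to $\log\prod_tP(t)=2\tau T\log T+O(T)$ is
\[
\tau T\sum_{p\le CT}\frac{\nu(p)\log p}p+O(T)=\tau T\log T+O(T).
\]
Hence $\psi_F(N)=\tau T\log T+O(T)$.

Now let $P=c_0(a_1t+b_1)(a_2t+b_2)$ with $a_i>0$ and $(a_i,b_i)=1$. Primes $p\ll\sqrt T$ are negligible. For a larger $p$, let $j_i$ be the least $|j|$ such that $j\neq0$ and $jp\equiv b_i\pmod{a_i}$, with $j>0$ if $\tau=1$. The number $\mu_p=\max_i a_i/j_i$ depends only on $p$ modulo $a_1a_2$, and $p$ divides some $P(t)$ exactly when $p\le\mu_pT+O(1)$. Its exponent in the LCM is then $\epsilon=2$ if the linear factors coincide, and $\epsilon=1$ otherwise. By the prime number theorem for progressions, $\psi_F(N)\sim\epsilon\mu T$, where $\mu$ is the mean of $\mu_p$ over the reduced classes.
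\end{proof}

\subsection{Degenerate discriminants}
\begin{proof}[Proof of Theorem \ref{thm2}]
We always have $\psi_F(N)\le\log\LCM\{1,\dots,N\}\ll N$. Conversely, $\psi_F(N)\gg N$ if there is an $h\geq 1$ such that $hp$ is a value for all $p$ in some reduced residue class.

If $\Delta$ is a square, the quadratic part of $F$ vanishes at some $\mathbf v\in\Z^2\setminus\{0\}$. Then $F(\mathbf x+t\mathbf v)=F(\mathbf x)+t\,\mathbf v\cdot\nabla F(\mathbf x)$, and by hypothesis $\mathbf v\cdot\nabla F(\mathbf x)\ne0$ for some $\mathbf x\in\Z^2$. So the values contain a full arithmetic progression, and (1) follows.

In case (2), Lemma \ref{lem-rep} below holds with $A=MB$. So $Bp$ is a value for every prime $p\equiv1\pmod M$. The estimate for $\delta_F(N)$ is Lemma \ref{lem-density}.
\end{proof}

\section{Proof of the generic case}\label{sec-generic}
Let $F$ be as in Theorem \ref{thm3}. The estimate for $\delta_F(N)$ is Lemma \ref{lem-density}. Following \cite{Kim}, we deduce the estimate for $\psi_F(N)$ from three lemmas about the sets
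\[
\cS_k=\{p\le N/k:\ kp\text{ is a value}\}.
\]
These lemmas are proved in Section \ref{sec-multiples}.

\subsection{The upper bound}
\begin{proposition}\label{prop-upper}
$\psi_F(N)\ll N\log\log N/\sqrt{\log N}$.
\end{proposition}

\begin{lemma}\label{lem-single}
For $k\le\log N$ we have $|\cS_k|\ll\dfrac{\Theta(k)N}{k\log^{3/2}N}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-upper}]
The primes up to $N/\sqrt{\log N}$ and the higher prime powers up to $N$ contribute $O(N/\sqrt{\log N})$. Every other prime factor of the LCM lies in some $\cS_k$ with $k\le\sqrt{\log N}$, and contributes at most $\log N$. Now sum Lemma \ref{lem-single} over $k$ using \eqref{eq-theta}.
\end{proof}

\subsection{The lower bound}
\begin{proposition}\label{prop-lower}
$\psi_F(N)\gg N\log\log N/\sqrt{\log N}$.
\end{proposition}

Put $K=\log^{1/4}N$.

\begin{lemma}\label{lem-pair}
For $l<k\le K$ we have $|\cS_k\cap\cS_l|\ll\dfrac{N(\log\log N)^3}{k\log^2N}$.
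\end{lemma}

\begin{lemma}\label{lem-sum}
We have $\displaystyle\sum_{k\le K}|\cS_k|\gg\frac{N\log\log N}{\log^{3/2}N}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-lower}]
By Lemma \ref{lem-pair}, the sum of $|\cS_k\cap\cS_l|$ over $l<k\le K$ is $\ll N(\log\log N)^3/\log^{7/4}N$. So Lemma \ref{lem-sum} gives
\[
\Bigl|\bigcup_{k\le K}\cS_k\Bigr|\ge\sum_{k\le K}|\cS_k|-\sum_{l<k\le K}|\cS_k\cap\cS_l|\gg\frac{N\log\log N}{\log^{3/2}N}.
\]
Each prime in the union divides the LCM, and all but at most $\sqrt N$ of them satisfy $\log p\ge\frac12\log N$.
\end{proof}

\section{Preliminary lemmas}
In this section $\Delta$ is not a square, and $D$ may vanish.

\subsection{Lemmas from sieve theory}
We quote two standard results, for which see Theorem 17.1 and Fundamental Lemma 6.3 of \cite{IK}.

\begin{theorem}[Bombieri--Vinogradov]\label{thm-bv}
For fixed $\theta<1/2$,
\[
\sum_{d\le x^\theta}\ \max_{(r,d)=1}\Bigl|\pi(x;d,r)-\frac{\Li(x)}{\phi(d)}\Bigr|\ll_\theta\frac x{\log^2x}.
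\]
\end{theorem}

\begin{theorem}[Brun's upper bound sieve]\label{thm-brun}
For $z\ge2$ there are numbers $\lambda_d\in[-1,1]$, supported on squarefree $d\le z^2$ composed of primes below $z$, such that $\lambda_1=1$, $\sum_{d\mid n}\lambda_d\ge0$ for all $n\geq 1$, and
\[
\sum_d\lambda_d\rho(d)\ll\prod_{q<z}(1-\rho(q))
\]
uniformly for multiplicative $\rho$ with $0\le\rho(q)\le\min(1/2,3/q)$.
\end{theorem}

The next lemma supplies all of our sieve upper bounds.

\begin{lemma}\label{lem-upper}
Let $r\in\{1,2,3\}$, and let $L_i(t)=a_it+b_i\in\Z[t]$, $1\le i\le r$, satisfy
\[
E=\prod_ia_i\prod_{i<j}(a_ib_j-a_jb_i)\ne0 .
\]
Let $T$ be large and $z=T^{1/10}$. Among the integers $0\le t\le T$,
\begin{enumerate}
\item[(i)] the number with all $L_i(t)$ $z$-admissible is $\ll\Theta(E)T/\log^{r/2}T$;
\item[(ii)] the number with $L_1(t)$ prime and all other $L_i(t)$ $z$-admissible is $\ll\Theta(E)T/\log^{(r+1)/2}T$.
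\end{enumerate}
The constants depend only on $\Delta$.
\end{lemma}

\begin{proof}
Say that a prime $q<z$ with $q\nmid30E$ \emph{rejects} $t$ if $q$ is inert and $q\,\|\,L_i(t)$ for some $i$. In case (ii), let it also reject $t$ if $q\,\|\,L_1(t)$, whether or not $q$ is inert. Let $n_t$ be the product of the primes that reject $t$. Each $t$ being counted has $n_t=1$, apart from at most $z$ values for which $L_1(t)$ is a prime below $z$.

Since $q\nmid E$, the conditions $q\,\|\,L_i(t)$ are mutually exclusive, and each defines $q-1$ classes modulo $q^2$. Let $\rho(q)$ be the proportion of classes that $q$ rejects, and extend $\rho$ multiplicatively. By Theorem \ref{thm-brun} and the Chinese remainder theorem, our count is at most
\[
z+\sum_{0\le t\le T}\sum_{d\mid n_t}\lambda_d=z+\sum_{d\le z^2}\lambda_d\bigl(\rho(d)T+O(d^2)\bigr)\ll T\exp\Bigl(-\sum_{q<z}\rho(q)\Bigr)+T^{3/5}.
\]
By \eqref{eq-mertens}, $\sum_{q<z}\rho(q)\ge\frac r2\log\log T-\sum_{q\mid E}3/q-O(1)$. In case (ii) the primes that are not inert add a further $\frac12\log\log T$. Finally, $\exp(\sum_{q\mid E}3/q)\le\Theta(E)$.
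\end{proof}

We now prove the half dimensional lower bound. For a finite set $\cA\subset\Z$, write $\cA_d$ for the set of multiples of $d$ in $\cA$.

\begin{lemma}\label{lem-lower}
Let $q_1<\dots<q_n<z$ be inert primes with product $P$. Let $\rho$ be multiplicative with $0\le\rho(q_j)\le1/(q_j-1)$. If $0<\eta\le1$ and $z\ge z_0(\eta,\Delta)$, then for every finite $\cA\subset\Z$ and every $X\ge0$,
\[
\#\{m\in\cA:(m,P)=1\}\ge c_1X\sqrt{\frac\eta{\log z}}-\sum_{\substack{d\mid P\\ d\le z^{1+2\eta}}}\bigl||\cA_d|-\rho(d)X\bigr|,
\]
where $c_1>0$ depends only on $\Delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: two monotonic functions.} Put $\sigma_\pm(s)=0$ for $s\le0$. Define them on $(0,\infty)$, one unit interval at a time, by
\begin{equation}\label{eq-sigma}
\sqrt s\,\sigma_+(s)=1+\int_0^s\frac{\sigma_-(t-1)}{2\sqrt t}\,dt,\qquad
\sqrt s\,\sigma_-(s)=\int_0^s\frac{\sigma_+(t-1)}{2\sqrt t}\,dt .
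\end{equation}
They are continuous on $(0,\infty)$. We have $\sigma_+(s)=s^{-1/2}$ on $(0,2]$, $\sigma_-(s)=0$ for $s\le1$, and $\sigma_-(1+\eta)\ge\sqrt\eta/2$. Also
\begin{equation}\label{eq-dde}
2s\,\sigma_\pm'(s)=\sigma_\mp(s-1)-\sigma_\pm(s)\qquad(s>1).
\end{equation}
The difference $Q=\sigma_+-\sigma_-$ satisfies $2sQ(s)=\int_{s-1}^sQ(t)\,dt$, because the two sides agree on $(0,1]$ and have the same derivative for $s>1$. So $Q$ has no first positive zero, and $Q>0$ on $(0,\infty)$.

By \eqref{eq-dde} we have $\sigma_+'<0<\sigma_-'$ on $(1,2]$. These inequalities persist for all $s>1$. Indeed, at a first point $s$ where one of them failed, both functions would be monotonic on $[s-1,s]$, and \eqref{eq-dde} would give $\mp2s\,\sigma_\pm'(s)\ge Q(s)>0$. Thus $\sigma_+$ decreases on $(0,\infty)$ and $\sigma_-$ is nondecreasing on $\mathbb R$. As $Q>0$, there is a constant $\kappa\in(0,1]$ with $\sigma_-\le\kappa\le\sigma_+$ on $(0,\infty)$.

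\emph{Step 2: induction on the number of primes.} Let $U_j(\cA)$ be the number of elements of $\cA$ prime to $q_1\cdots q_j$. Put
\[
V_j=\prod_{i\le j}(1-\rho(q_i)),\qquad \ell(d)=\sum_{q_i\mid d}V_{i-1}^{-2},\qquad
R_j(\cA,X,Y)=\sum_{\substack{d\mid q_1\cdots q_j\\ \ell(d)<Y}}\bigl||\cA_d|-\rho(d)X\bigr| .
\]
We claim that for all $\cA$, all $X\ge0$ and all $Y>0$,
\begin{equation}\label{eq-ind}
\frac X\kappa V_j\,\sigma_-(YV_j^2)-R_j(\cA,X,Y)\le U_j(\cA)\le\frac X\kappa V_j\,\sigma_+(YV_j^2)+R_j(\cA,X,Y).
\end{equation}
The left inequality is trivial when $YV_j^2\le1$, and so it also holds for $Y\le0$. For $j=0$ the claim follows from $\sigma_-\le\kappa\le\sigma_+$.

Let $j\ge1$ and $q=q_j$. We have
\begin{align*}
U_j(\cA)&=U_{j-1}(\cA)-U_{j-1}(\cA_q),\\
R_j(\cA,X,Y)&=R_{j-1}(\cA,X,Y)+R_{j-1}\bigl(\cA_q,\rho(q)X,Y-V_{j-1}^{-2}\bigr).
\end{align*}
Apply the claim for $j-1$ to these two triples, in opposite directions, and note that $\rho(q)V_{j-1}=V_{j-1}-V_j$. This gives \eqref{eq-ind} with $V_j\sigma_\pm(YV_j^2)$ replaced by
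\begin{equation}\label{eq-step}
V_{j-1}\sigma_\pm(YV_{j-1}^2)-(V_{j-1}-V_j)\,\sigma_\mp(YV_{j-1}^2-1).
\end{equation}
For the lower bound we have assumed, as we may, that $YV_j^2>1$. On the other hand, substituting $t=Yv^2$ in \eqref{eq-sigma} gives
\begin{equation}\label{eq-int}
V_j\sigma_\pm(YV_j^2)=V_{j-1}\sigma_\pm(YV_{j-1}^2)-\int_{V_j}^{V_{j-1}}\sigma_\mp(Yv^2-1)\,dv .
\end{equation}
With the upper signs, \eqref{eq-step} is at most \eqref{eq-int}, since $\sigma_-$ is nondecreasing. With the lower signs, \eqref{eq-step} is at least \eqref{eq-int}, since $\sigma_+$ decreases on $(0,\infty)$. This proves \eqref{eq-ind}.

\emph{Step 3: choice of $Y$.} By \eqref{eq-mertens}, the product of $(1-1/(q-1))^{-2}$ over the inert $q<w$ is $c_0\log w+O(1)$ with $c_0>0$. Hence $V_n\gg1/\sqrt{\log z}$ and
\[
V_n^2\,\ell(q_j)=\prod_{i\ge j}(1-\rho(q_i))^2\ge\frac{\log q_j-O(1)}{\log z}.
\]
Take $Y=(1+\eta)V_n^{-2}$. If $d\mid P$ and $\ell(d)<Y$, then $\log d\le(1+\eta)\log z+O(\omega(d))$, where $\omega(d)$ is the number of prime factors of $d$. Since $\omega(d)=o(\log d)$, this forces $d\le z^{1+2\eta}$ for large $z$. The lemma now follows from \eqref{eq-ind} with $j=n$, because $\sigma_-(1+\eta)/\kappa\ge\sqrt\eta/2$.
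\end{proof}

\subsection{Lemmas on the values of $F$}
As $\Delta$ is not a square, $a\ne0$. Let $\cO=\Z[\sqrt\Delta]$, with norm $\Nm(u+v\sqrt\Delta)=u^2-\Delta v^2$. Completing the square twice gives
\begin{equation}\label{eq-norm}
4a\bigl(D-\Delta F(x,y)\bigr)=\Nm\xi(x,y),\qquad \xi(x,y)=(\Delta y+be-2af)+(2ax+by+e)\sqrt\Delta .
\end{equation}
From this we get a necessary condition and a sufficient condition for being a value.

\begin{lemma}\label{lem-nec}
If $n$ is a value, then $\Delta n-D$ is $z$-admissible for every $z$.
\end{lemma}

\begin{proof}
An inert prime $q$ does not divide $4a$, since $\Delta\equiv b^2\pmod{4a}$. If it divides $u^2-\Delta v^2$, then it divides both $u$ and $v$. Now use \eqref{eq-norm}.
\end{proof}

The sufficient condition uses Legendre's theorem, that is, the Hasse principle for conics \cite[Chapter IV, Theorem 8]{Ser}: a smooth conic over $\Q$ with points over $\mathbb R$ and over every $\Q_p$ has a rational point. Projection from that point identifies the conic with $\mathbb P^1$. So given points over finitely many $\Q_p$ can be approximated simultaneously by a rational point.

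\begin{lemma}\label{lem-rep}
There are positive integers $A,B,M$, with $4\Delta\mid M$ and $MB-A=MD/\Delta$, such that $At+B$ is a value for every integer $t\ge0$ for which $Mt+1$ has no inert prime factor. If $D\ne0$, we can also arrange that $B\le A$ and that every prime factor of $AD$ divides $M$.
\end{lemma}

\begin{proof}
Put $H=2|a\Delta|$ and $M=4H$. Call $m\ge1$ \emph{good} if $m\equiv1\pmod M$ and $m$ has no inert prime factor. The set $\cN=\Nm(1+H\cO)$ is closed under multiplication. We first find an integer $R\geq 1$ with $R^2m\in\cN$ for all good $m$.

\emph{Step 1: a multiplier for each $m$.} Let $m$ be good, and consider the conic $u^2-\Delta v^2=m$. It has real points. It has points over $\Q_p$ for $p\mid m$, because $\Delta$ is then a square in $\Q_p$. For $p\nmid Hm$ it has a nonsingular point modulo $p$, which lifts. For $p\mid H$ it has the point $(1+2Hw,0)$, where $w\in\Z_p$ is a solution of $w+Hw^2=(m-1)/M$ given by Hensel's lemma. Hence there is a rational point with $u-1,v\in H\Z_p$ for all $p\mid H$. Its coordinates have a common denominator $s\geq1$ with $s\equiv1\pmod H$. Then $s(u+v\sqrt\Delta)\in1+H\cO$, so $s^2m\in\cN$.

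\emph{Step 2: one multiplier for all $m$.} For good $m$, choose $r$ with $r^2\equiv\Delta\pmod m$. By the pigeonhole principle there are integers $u,v$, not both zero, with $|u|,|v|\le\sqrt m$ and $u\equiv rv\pmod m$. Then $\gamma=u+v\sqrt\Delta$ has norm $jm$ with $0<|j|\le1+|\Delta|$. Fix such a $\gamma$ for each $m$, and call the pair $(j,\ \gamma\bmod jH\cO)$ the \emph{type} of $m$. There are finitely many types. If $m$ and $m'$ have the same type, then
\[
\gamma\overline{\gamma'}\equiv\gamma'\overline{\gamma'}=jm'\equiv j\pmod{jH\cO}.
\]
So $\gamma\overline{\gamma'}/j\in1+H\cO$, and taking norms gives $mm'\in\cN$.

Choose representatives $m_i$ of the types that occur, with multipliers $s_i$ from Step 1, and put $R=\prod_im_is_i$. Note that $m_is_i\equiv1\pmod H$. If $m$ has the type of $m_i$, then
\[
R^2m=(mm_i)(s_i^2m_i)\prod_{l\ne i}(m_ls_l)^2\in\cN .
\]

\emph{Step 3: return to $F$.} The set $\xi(\Z^2)$ is a coset of a subgroup of index $H$ in $\cO$. It is therefore stable under multiplication by $1+H\cO$. Fix a value $n_0>\max(0,D/\Delta)$. By \eqref{eq-norm} and Step 2, the number
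\[
D/\Delta+R^2m\,(n_0-D/\Delta)
\]
is a value for every good $m$. Let $B$ be this value for $m=1$. For $m=Mt+1$ it equals $At+B$, where $A=M(B-D/\Delta)$ is a positive integer. For the last assertion, multiply both $A$ and $M$ by $AB|D|$.
\end{proof}

\begin{lemma}\label{lem-density}
We have $\delta_F(N)\asymp1/\sqrt{\log N}$.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma \ref{lem-nec} and Lemma \ref{lem-upper}(i) with $L_1(t)=\Delta t-D$.

For the lower bound, put $X=(N-B)/A$ and $\cA=\{Mt+1:1\le t\le X\}$. Apply Lemma \ref{lem-lower} to the inert primes below $z=X^{2/3}$ that do not divide $M$, with $\rho(d)=1/d$ and $\eta=1/8$. The remainders total $O(X^{5/6})$, so $\gg N/\sqrt{\log N}$ elements survive. By \eqref{eq-parity} they have no inert prime factor. Lemma \ref{lem-rep} turns them into distinct values in $(0,N]$.
\end{proof}

\section{Values that are small multiples of primes}\label{sec-multiples}
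We again assume that $\Delta$ is not a square and $D\ne0$.

\subsection{The two upper bounds}
\begin{proof}[Proof of Lemmas \ref{lem-single} and \ref{lem-pair}]
By Lemma \ref{lem-nec} we may apply Lemma \ref{lem-upper}(ii) with $T=N/k$. For $\cS_k$ use the polynomials $t$ and $\Delta kt-D$. They have $|E|=|\Delta D|k$, so $\Theta(E)\ll\Theta(k)$. For $\cS_k\cap\cS_l$ add the polynomial $\Delta lt-D$. Then $|E|=|\Delta D|^3kl(k-l)$, so $\Theta(E)\ll(\log\log N)^3$.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Lemma \ref{lem-sum}]
Take $A,B,M$ from Lemma \ref{lem-rep}, including its last assertion. Write $h=(A,B)$, $A=hA'$ and $B=hB'$, and put $C=MB'-A'=MD/(h\Delta)$. Then $C\ne0$, and every prime factor of $A'C$ divides $M$. Fix $0<\eta\le1/10$ and put $z=N^{1/2-\eta}$. We take $N$ large in terms of $\eta$. The positive constants $c_2,\dots,c_5$ below depend only on $F$.

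Let $k\le K/h$ be prime to $M$, and put $x=N/(hk)$. Consider the primes $p\le x$ with $kp\equiv B'\pmod{A'}$. For each of them write $kp=A't+B'$, where $t\ge0$ because $B'\le A'$, and put $m_p=Mt+1$. Then
\begin{equation}\label{eq-mp}
A'm_p=Mkp-C,\qquad 1\le m_p\le2MN .
\end{equation}
If $m_p$ has no inert prime factor, then $hkp=At+B$ is a value, so $p\in\cS_{hk}$.

By its definition and \eqref{eq-mp}, $m_p$ is prime to $kM$. For $d$ prime to $kM$, the primes under consideration with $d\mid m_p$ are the primes up to $x$ in one reduced class modulo $A'd$. Apply Lemma \ref{lem-lower} to the set of all $m_p$ and to the inert primes below $z$ that do not divide $kM$, with $X=\Li(x)/\phi(A')$ and $\rho=1/\phi$. The moduli are at most
\[
A'z^{1+2\eta}=A'N^{1/2-2\eta^2}\le x^{1/2-\eta^2},
\]
so by Theorem \ref{thm-bv} the remainders total $O_\eta(x/\log^2x)$. Hence at least
\begin{equation}\label{eq-main}
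c_2\sqrt\eta\,\frac x{\log^{3/2}N}
\end{equation}
primes $p$ \emph{survive}, meaning that $m_p$ has no inert prime factor below $z$.

Suppose that $p$ survives but $p\notin\cS_{hk}$. By \eqref{eq-parity}, $m_p$ has a prime factor $q$ with $z\le q\le\sqrt{2MN}$. Fix $q$. Then $p$ lies in one class $r$ modulo $A'q$, with $0\le r<A'q$. By \eqref{eq-mp},
\[
p=A'qu+r,\qquad m_p=Mkqu+r',\qquad 0\le u\le T=\frac x{A'q},
\]
where $r'$ is an integer with $A'r'=Mkr-C$. These two linear polynomials in $u$ have $E=-A'MCkq^3$, so $\Theta(E)\ll\Theta(k)$. Also $N^{1/3}\le T\le N$, so $T^{1/10}\le z$ and $m_p$ is $T^{1/10}$-admissible. By Lemma \ref{lem-upper}(ii), the number of such $p$ is
\[
\ll\frac{\Theta(k)\,x}{q\log^{3/2}N},
\]
with a constant independent of $\eta$. By Mertens' theorem,
\[
\sum_{z\le q\le\sqrt{2MN}}\frac1q=\log\frac1{1-2\eta}+o(1)\le3\eta .
\]
Removing these primes $p$ from \eqref{eq-main} leaves
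\[
|\cS_{hk}|\ge\bigl(c_2\sqrt\eta-c_3\eta\,\Theta(k)\bigr)\frac N{hk\log^{3/2}N}.
\]

Finally, sum over the $k\le K/h$ prime to $M$. Their reciprocals sum to $\gg\log K$, so \eqref{eq-theta} gives
\[
\sum_{k\le K}|\cS_k|\ge\bigl(c_4\sqrt\eta-c_5\eta\bigr)\frac{N\log K}{\log^{3/2}N}.
\]
The bracket is positive for a sufficiently small fixed $\eta$, and $\log K=\frac14\log\log N$. This proves the lemma, and with it Theorem \ref{thm3}.
\end{proof}

\end{document}
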